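\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[totalwidth=160mm,totalheight=247mm]{geometry}
\usepackage{enumitem}
\setlist{noitemsep}
\setlist[enumerate]{label=(\arabic*)}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\ab}{\mathbf{P}}
\DeclareMathOperator{\Int}{int}

\title{\textbf{A short construction of Rauzy fractals\\ with free fundamental group}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jolivet, Loridant and Luo showed that planar Rauzy fractals of $4$-letter Pisot substitutions,
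and their subtiles, can have any free group of finite rank as fundamental group.
We give a short proof. In a high power of the Tribonacci substitution,
replace a common prefix of the three images by a new letter.
If the prefix has length $K+1$, the resulting Rauzy fractal is a disc with $K$ holes.
These examples, like the original ones, have a singular incidence matrix.
In a separate section we show that determinant $-1$ can also be achieved.
\end{abstract}

\section{Introduction}

Rauzy~\cite{Rau82} represented the Tribonacci substitution
$\sigma: 1\mapsto 12,\ 2\mapsto 13,\ 3\mapsto 1$
by an exchange of three pieces of a compact planar set.
His construction extends to all primitive substitutions whose dominant eigenvalue is a Pisot unit
(see~\cite{AI01,ST09}), and the sets it produces are called Rauzy fractals.
Their topology varies widely.
The Tribonacci fractal is a closed disc~\cite{Mes00},
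the disc-like members of a two-parameter family containing it are determined in~\cite{Lor16},
and other Rauzy fractals have an uncountable fundamental group~\cite{ST09}.

Jolivet, Loridant and Luo~\cite[Theorem~5.2]{JLL14} found the first examples between these extremes.
For each $K\geq1$ they realized the free group $F_K$, with four letters,
as the fundamental group of a planar Rauzy fractal, and also as that of a subtile.
They select $K$ small pieces of a disc-like fractal,
turn these pieces into a new subtile by splitting a symbol,
and displace that subtile by conjugating with a free group automorphism.
Most of their proof is devoted to the effect of the last two operations on Rauzy fractals.
We know of no other proof.

In this note we obtain their theorem (Theorem~\ref{theo:main}) from one operation,
the \emph{contraction of a prefix}.
The idea of removing small interior pieces from the Tribonacci disc by merging letters is theirs:
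in effect, they contract a word of length two at $K$ selected places.
We contract a word of length $K+1$ at the beginning of every image.
Then nothing has to be selected, the holes are $K$ explicit translates of one disc,
and the new fractal can be read directly from its definition.
Splittings, free group automorphisms and the set equations of reducible substitutions are not needed.
Besides the facts on the Tribonacci fractal that are also quoted in~\cite{JLL14},
we use only the classical fact that it contains the origin in its interior.

\paragraph{Outline}
Section~\ref{sect:prelim} fixes the notation.
The proof occupies Sections~\ref{sect:contr} and~\ref{sect:main} and runs as follows.
\begin{itemize}
\item[(a)] The prefixes of the Tribonacci word give points $x_0,x_1,\ldots$
in the interior of the Tribonacci fractal $R$.
\item[(b)] Contracting the prefix of length $K+1$ in $\sigma^N$
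removes a copy of $R$ around each of the points $x_1,\ldots,x_K$.
\item[(c)] These copies shrink as $N$ grows, so they eventually form $K$ holes.
\end{itemize}
Section~\ref{sect:det} is a complement.
It gives examples whose incidence matrix has determinant $-1$,
which the construction of~\cite{JLL14} does not provide (see Remark~\ref{rema:unimod}).

\section{Preliminaries}
\label{sect:prelim}

A \emph{disc} is a subset of $\mathbb{C}$ homeomorphic to the closed unit disc,
and an \emph{arc} is a set homeomorphic to $[0,1]$.
Two sets \emph{overlap} if their interiors meet.

\subsection{Substitutions and Rauzy fractals}

For a finite word $p$, let $|p|$ be its length, $|p|_a$ the number of letters $a$ in it,
and $\ab(p)=(|p|_a)_a$.
The incidence matrix of a morphism $\theta$ of free monoids is defined by $\M_\theta\ab(p)=\ab(\theta(p))$.
A \emph{substitution} is a non-erasing endomorphism.
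It is \emph{primitive} if some power of $\M_\theta$ is positive.
It is \emph{cubic Pisot} if the dominant eigenvalue of $\M_\theta$ is a Pisot number of degree three,
and \emph{unimodular} if this eigenvalue is an algebraic unit.

\begin{rema}
\label{rema:unimod}
This is the meaning of ``unimodular'' in~\cite{Lor16}.
The definition written in~\cite{JLL14} is $\det\M_\theta=\pm1$,
which is more restrictive on four letters.
However, a splitting multiplies the characteristic polynomial by $x$~\cite[Section~3]{JLL14}
and a conjugation preserves it.
The examples of~\cite{JLL14} thus have determinant $0$,
and the statement proved there is Theorem~\ref{theo:main} below.
Theorem~\ref{theo:det} covers the more restrictive reading.
\end{rema}

Let $\theta$ be a primitive unimodular cubic Pisot substitution with a fixed point $v$,
and suppose that its dominant eigenvalue has a non-real conjugate $\lambda$.
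Let $\delta$ be a nonzero additive map from words to $\mathbb{C}$ with $\delta\circ\theta=\lambda\delta$.
This is a left eigenvector of $\M_\theta$, unique up to a scalar.
The \emph{subtiles} and the \emph{Rauzy fractal} of $\theta$ are
\[
\T_\theta(i)=\overline{\{\delta(p) : pi \text{ is a prefix of } v\}},
\qquad
\T_\theta=\bigcup_i \T_\theta(i).
\]

\subsection{The Tribonacci fractal and its subsubtiles}

From now on $\sigma$ is the Tribonacci substitution and $u=u_1u_2\cdots=1213121\cdots$ is its fixed point.
The characteristic polynomial $x^3-x^2-x-1$ of $\M_\sigma$ has roots $\beta>1$, $\alpha$ and $\bar\alpha$,
with $|\alpha|<1$. We take
\[
\delta(1)=1,\qquad \delta(2)=\alpha-1,\qquad \delta(3)=\alpha^2-\alpha-1,
\]
so that $\delta\circ\sigma=\alpha\delta$.
These three numbers are linearly independent over $\mathbb{Q}$.
Hence $\delta$ vanishes on no nonempty word,
and the points $x_n=\delta(u_1\cdots u_n)$, $n\geq0$, are distinct.
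Write $R=\T_\sigma$ and $R(a)=\T_\sigma(a)$.
The following is the only result on Rauzy fractals that we quote.

\begin{prop}[\cite{Rau82,Mes00}]
\label{prop:tribo}
The set $R$ is a disc, $0\in\Int R$, and no two of $R(1)$, $R(2)$, $R(3)$ overlap.
\end{prop}

See also~\cite[Section~2]{Lor16} for the first and third assertions, and~\cite{AS98} for the second.
With each factorization $\sigma^N(a)=pis$, where $a$ and $i$ are letters,
we associate the set $\alpha^NR(a)+\delta(p)$.
We call it a \emph{subsubtile of level $N$} with \emph{label} $i$.
The next lemma is standard, but we will reuse its proof.

\begin{lemm}
\label{lemm:sub}
The subsubtiles of level $N$ are discs, no two of them overlap,
and $R(i)$ is the union of those with label $i$.
\end{lemm}

\begin{proof}
The prefixes of $u=\sigma^N(u)$ are the words $\sigma^N(u_1\cdots u_n)p$,
where $p$ is a proper prefix of $\sigma^N(u_{n+1})$.
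The map $\delta$ sends such a word to $\alpha^Nx_n+\delta(p)$.
Taking closures gives the last assertion. For $N=1$ it reads
\begin{equation}
\label{eq:ifs}
R(1)=\alpha R,\qquad R(2)=\alpha R(1)+1,\qquad R(3)=\alpha R(2)+1 .
\end{equation}
So all subsubtiles are similar to $R$.
The similarities in~\eqref{eq:ifs} carry the level $N$ subdivisions of $R$, $R(1)$, $R(2)$
to the level $N+1$ subdivisions of $R(1)$, $R(2)$, $R(3)$.
The absence of overlaps follows by induction on $N$.
\end{proof}

\subsection{Discs with holes}

\begin{lemm}
\label{lemm:holes}
Let $X$ be a disc and let $B_1,\ldots,B_K\subset\Int X$ be pairwise disjoint discs.
Suppose that $X=Y\cup B_1\cup\cdots\cup B_K$,
where $Y$ is a finite union of discs that overlap none of the $B_k$.
Then $\pi_1(Y)\cong F_K$.
\end{lemm}

\begin{proof}
A disc is the closure of its interior, so $Y$ is the closure of $X\setminus\bigcup_k B_k$.
By the Sch\"onflies theorem (see~\cite{Tho92}) this is a disc with $K$ holes,
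which is homotopy equivalent to a wedge of $K$ circles.
\end{proof}

\section{Prefix contractions}
\label{sect:contr}

Let $w=u_1\cdots u_L$ be a nonempty prefix of $u$.
Each word $\sigma^N(a)$ begins with the prefix $\sigma^{N-1}(1)$ of $u$.
So for large $N$ we can write $\sigma^N(a)=ws_a$ for $a=1,2,3$,
where each $s_a$ contains all three letters.

\begin{defi}
The \emph{contraction of $w$ in $\sigma^N$} is the substitution
\[
\theta:\quad 1\mapsto 4s_1,\qquad 2\mapsto 4s_2,\qquad 3\mapsto 4s_3,\qquad 4\mapsto\theta(w).
\]
The last image is determined by the first three, since $w$ contains no $4$.
\end{defi}

\begin{prop}
\label{prop:contr}
The contraction $\theta$ is a primitive unimodular cubic Pisot substitution. Moreover,
\begin{enumerate}
\item $\T_\theta(4)=\alpha^NR$ is the union of the three subsubtiles of level $N$ with $|p|=0$;
\item for $i=1,2,3$, $\T_\theta(i)$ is the union of the subsubtiles of level $N$ with label $i$ and $|p|\geq L$.
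\end{enumerate}
In particular, no two subtiles of $\theta$ overlap.
\end{prop}

\begin{exam}
The contraction of $12$ in
$\sigma^4: 1\mapsto 1213121121312,\ 2\mapsto 12131211213,\ 3\mapsto 1213121$ is
\[
1\mapsto 413121121312,\quad 2\mapsto 4131211213,\quad 3\mapsto 413121,\quad
4\mapsto 413121121312\,4131211213 .
\]
Its Rauzy fractal is the closure of $R\setminus(\alpha^4R+1)$.
\end{exam}

The eigenvalues are given by a familiar intertwining argument,
as for Durand's derived substitutions~\cite{Dur98}.

\begin{lemm}
\label{lemm:alg}
Let $w$ be any nonempty word over $\{1,2,3\}$,
and let $\varphi$ be the morphism that fixes $1,2,3$ and sends $4$ to $w$.
Let $\theta$ be a substitution on $\{1,2,3,4\}$ with $\varphi\theta=\sigma^N\varphi$.
Then the eigenvalues of $\M_\theta$ are
$\beta^N$, $\alpha^N$, $\bar\alpha^N$ and $e=|\theta(4)|_4-|\theta(w)|_4$.
If we set $\delta(4)=\delta(w)$, then $\delta\circ\theta=\alpha^N\delta$.
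\end{lemm}

\begin{proof}
We have $\M_\varphi\M_\theta=\M_\sigma^N\M_\varphi$,
and $\M_\varphi$ is onto with kernel spanned by $\ab(4)-\ab(w)$.
So $\M_\theta$ preserves this line and acts on the quotient as $\M_\sigma^N$.
The fourth coordinate shows that it acts on the line as multiplication by $e$.
Finally, $\delta\theta=\delta\varphi\theta=\delta\sigma^N\varphi=\alpha^N\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
The matrix $\M_\theta$ is positive, and Lemma~\ref{lemm:alg} applies with $e=0$.
So the dominant eigenvalue is the cubic Pisot unit $\beta^N$.
Since $\theta=\theta\varphi$, the word $v=\theta(u)$ satisfies
$\theta(v)=\theta\varphi\theta(u)=\theta\sigma^N(u)=v$.

The prefixes of $v$ are the words $\theta(u_1\cdots u_n)q$,
where $q$ is a proper prefix of $\theta(u_{n+1})$,
and $\delta$ sends such a word to $\alpha^Nx_n+\delta(q)$.
Thus $\T_\theta(i)$ is the union of the sets $\alpha^NR(a)+\delta(q)$
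over all factorizations $4s_a=qis$ with $a\in\{1,2,3\}$.
If $i=4$, then $q$ is empty.
If $i\neq4$, then $p=\varphi(q)$ runs through the factorizations $\sigma^N(a)=pis$ with $|p|\geq L$,
and $\delta(q)=\delta(p)$.
The last assertion follows from Lemma~\ref{lemm:sub}.
\end{proof}

\section{Main result}
\label{sect:main}

\begin{theo}[Jolivet, Loridant and Luo]
\label{theo:main}
For every $K\geq1$ there are $4$-letter primitive unimodular cubic Pisot substitutions $\tau$ and $\theta$,
each having subtiles with pairwise disjoint interiors, such that
\begin{enumerate}
\item one subtile of $\T_\tau$ has fundamental group $F_K$;
\item the Rauzy fractal $\T_\theta$ has fundamental group $F_K$.
\end{enumerate}
\end{theo}

\begin{proof}
Fix $w=u_1\cdots u_L$, and let $N$ be large enough for the contraction $\theta$ of $w$ in $\sigma^N$ to be defined.
For $0\leq k<L$, the three subsubtiles of level $N$ with $|p|=k$ have label $u_{k+1}$.
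Their union is therefore the disc
\[
B_k=\alpha^NR+x_k\subset R(u_{k+1}).
\]
Since $0\in\Int R$, this shows that $x_k\in\Int R(u_{k+1})$.
The points $x_0,\ldots,x_{L-1}$ are distinct and do not depend on $N$.
After increasing $N$, the discs $B_k$ are thus pairwise disjoint and $B_k\subset\Int R(u_{k+1})$.
Proposition~\ref{prop:contr} and Lemma~\ref{lemm:sub} give the unions without overlap
\[
R(1)=\T_\theta(1)\cup\bigcup_{k<L,\ u_{k+1}=1}B_k,
\qquad
R=\T_\theta\cup B_1\cup\cdots\cup B_{L-1}.
\]
By Lemma~\ref{lemm:holes}, $\pi_1(\T_\theta(1))\cong F_{|w|_1}$ and $\pi_1(\T_\theta)\cong F_{|w|-1}$.
Choose $w$ with $|w|_1=K$ for~(1), and with $|w|=K+1$ for~(2).
\end{proof}

\section{Examples with determinant \texorpdfstring{$-1$}{-1}}
\label{sect:det}

The proof of the result of~\cite{JLL14} is complete. We now strengthen it.

\begin{theo}
\label{theo:det}
In Theorem~\ref{theo:main} one can require $\det\M_\tau=\det\M_\theta=-1$.
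\end{theo}

We will contract one factor of $\sigma^N(1)$ and omit one contraction in the image of $4$,
so that $e=-1$ in Lemma~\ref{lemm:alg}.
Each hole then consists of infinitely many pieces,
and the factor must be placed so that they join up into a disc.

Write $Q=R(1)$. A \emph{notch} is a disc contained in $Q\cap\Int R$
whose intersection with $\partial Q$ is an arc.
We first find one by a standard innermost arc argument.

\begin{lemm}
\label{lemm:notch}
There are $M\geq1$ and a proper prefix $q1$ of $\sigma^M(1)$
such that $C=\alpha^MQ+\delta(q)$ is a notch.
\end{lemm}

\begin{proof}
The connected open set $\Int R$ meets both $Q$ and its complement.
So it contains an arc $J\subset\partial Q$, which we choose to avoid the point $-1$.
Fix a level so high that the subsubtiles meeting $J$ lie in $(\Int R)\setminus\{-1\}$,
and those meeting the middle third of $J$ miss $\partial Q\setminus J$.
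Consider the subsubtiles of this level with label $1$ whose trace on $\partial Q$ is an infinite subset of $J$.
There is at least one, since finitely many subsubtiles with label $1$ cover the middle third.
For each of them take the smallest subarc of $J$ containing its trace,
and let $C$ be one for which this subarc $I$ is minimal under inclusion.

Suppose that $I\not\subset C$, and let $(y,z)$ be a component of $I\setminus C$.
The trace of $C$ is infinite, so $[y,z]\neq I$.
Some other subsubtile $C'$ of the same level and label contains infinitely many points of $(y,z)$.
An arc from $y$ to $z$ through $\Int C$ cuts $Q$ into two discs.
The connected set $\Int C'$ misses this arc, so $C'$ lies in one of the two discs,
necessarily the one that meets $\partial Q$ in $[y,z]$.
This contradicts the minimality of $I$. Hence $C$ is a notch.

For $a=1,2$ we have $\sigma^{n+1}(a)=\sigma^n(1)\sigma^n(a+1)$, and~\eqref{eq:ifs} gives
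\[
\alpha^nR(a+1)+\delta(p)=\alpha^{n+1}R(a)+\delta(\sigma^n(1)p).
\]
Using this at most twice, we write $C=\alpha^MQ+\delta(q)$ with $q1$ a prefix of $\sigma^M(1)$.
If $q1=\sigma^M(1)$, then $\delta(q)=\alpha^M-1$,
and the contraction $z\mapsto\alpha^Mz+\delta(q)$ fixes $-1$.
But it maps $Q$ onto $C\subset Q$, so its fixed point lies in $C$, whereas $-1\notin C$.
\end{proof}

\begin{lemm}
\label{lemm:place}
For every $K\geq1$ there is a factorization $\sigma^N(1)=p\,t1\,s$,
with $N\geq3$, $p$ nonempty and $t=t_1\cdots t_L$, such that
\begin{enumerate}
\item $|t|=K$ or $|t|_2=K$, whichever we prescribe;
\item for $g(z)=\alpha^Nz+\delta(pt)$, the disc $g(Q)$ is a notch and $g^2(Q)\subset\Int Q$;
\item the discs $D_k=\alpha^NQ+\delta(pt_1\cdots t_k)$, $0\leq k\leq L$, are pairwise disjoint,
and $D_k\subset\Int R(t_{k+1})$ for $k<L$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\sigma^3:1\mapsto1213121,\ 2\mapsto121312,\ 3\mapsto1213$.
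For each two-letter factor $ab\in\{11,12,13,21,31\}$ of $u$,
the word $\sigma^3(ab)$ begins with $\sigma^3(1)ac$, where $ac$ is again such a factor.
Put $P_n=\sigma^{3n}(1)\cdots\sigma^6(1)\sigma^3(1)$; these words are among the well-known palindromic prefixes of $u$.
By induction,
\begin{equation}
\label{eq:prefix}
\sigma^{3n}(ab)\text{ begins with }P_na .
\end{equation}
So in $u$ every prefix $\sigma^{3n}(u_1\cdots u_m)$ is followed by $P_nu_{m+1}$.
With $G(z)=\alpha^{3n}z+\delta(P_n)$, this gives
\begin{equation}
\label{eq:incl}
G(R(a))\subset R(a)\quad(a=1,2,3),
\qquad
\alpha^{3n}R+x_j\subset R(u_{j+1})\quad(0\leq j<|P_n|).
\end{equation}

Each $P_n$ is a suffix of $P_{n+1}$, and $|P_n|_2\to\infty$.
So we can fix a word $t$ satisfying~(1) that is a proper suffix of $P_n$ for all large $n$.
Take $M$, $q$, $C$ from Lemma~\ref{lemm:notch} and put $N=M+3n$.
By~\eqref{eq:prefix}, $\sigma^N(1)$ begins with $\sigma^{3n}(q)P_n1$.
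Define $p$ by $pt=\sigma^{3n}(q)P_n$.

Then $g(Q)=G(C)\subset Q\cap\Int R$.
Every point of $C$ lies in exactly one of the sets $\Int Q$ and $R(2)\cup R(3)$,
and $G$ maps each of these sets into itself.
Hence $G(C)\cap\partial Q=G(C\cap\partial Q)$ is an arc.
Next, $\sigma^N(ab)$ begins with $\sigma^N(1)$ because $N\geq3$.
So in $u$ every prefix $\sigma^N(u_1\cdots u_m)$ is followed by $pt1$, which gives $g(R)\subset Q$.
Therefore $g^2(Q)\subset g(\Int R)\subset\Int Q$, and (2) holds.

For $k<L$ we have $D_k=\alpha^{3n}C+x_j$ with $j=|P_n|-L+k$.
This disc lies in $\Int R(t_{k+1})$ by~\eqref{eq:incl}.
Finally, the $D_k$ are the translates of $D_0$ by the distinct numbers $\delta(t_1\cdots t_k)$,
which do not depend on $n$. So they are pairwise disjoint for large $n$.
\end{proof}

\begin{lemm}
\label{lemm:spiral}
Let $g$ be as in Lemma~\ref{lemm:place}, let $z_0$ be its fixed point, and let $E=\overline{Q\setminus g(Q)}$.
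Then
\[
H=\{z_0\}\cup g(E)\cup g^3(E)\cup g^5(E)\cup\cdots
\]
is a disc, and $g(Q)=H\cup g(H)$ without overlap.
\end{lemm}

\begin{proof}
Let $\gamma$ be the arc $g(Q)\cap\partial Q$.
The complementary arc of $\partial g(Q)$ cuts $Q$ into the two discs $g(Q)$ and $E$.
Since $g^2(Q)$ lies in $g(Q)$ and misses $\gamma$, we have
\[
E\cap g^2(Q)=\partial g(Q)\cap g^2(Q)=g(\gamma).
\]
This arc misses $g^3(Q)\subset\Int g(Q)$.
So $E$ meets $g^2(E)$ exactly in the common boundary arc $g(\gamma)$, and $E\cap g^3(Q)=\emptyset$.

Consequently, in the sequence $g(E),g^3(E),\ldots$,
consecutive discs meet in a boundary arc and all other pairs are disjoint.
The discs converge to $z_0$, which belongs to none of them.
Cut a triangle into a sequence of trapezoids converging to a vertex.
Map the discs homeomorphically onto the trapezoids one after another,
matching the maps on the common arcs, and send $z_0$ to the vertex.
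This is a homeomorphism from $H$ onto the triangle.
The last assertion holds because $g(Q)\setminus\{z_0\}$ is the locally finite union, without overlap,
of the discs $g^r(E)$, $r\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:det}]
With the notation of Lemma~\ref{lemm:place}, put $w=t1$ and
\[
\theta:\quad 1\mapsto p4s,\qquad 2\mapsto\sigma^N(2),\qquad 3\mapsto\sigma^N(3),\qquad
4\mapsto\theta(t)\,\sigma^N(1).
\]
The first image contains $1$ and $4$, and the others contain $1$, $2$ and $3$. So $\theta$ is primitive.
Lemma~\ref{lemm:alg} applies with $e=-1$.
Thus the dominant eigenvalue is $\beta^N$, and $\det\M_\theta=-(\beta\alpha\bar\alpha)^N=-1$.

Let $v$ be the fixed point of $\theta$ beginning with $1$. Then $\varphi(v)=u$.
Call an occurrence of $1$ in $u$ \emph{special} if it is the last letter of a block $w$ coming from a $4$ of $v$,
and \emph{ordinary} otherwise.
By the definition of $\theta$, the word $v=\theta(v)$ is obtained from $u$ by the following rule:
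\begin{equation}
\label{eq:rule}
\text{replace each ordinary $1$ by $p4s$, and each other letter $a$ by $\sigma^N(a)$.}
\end{equation}
Let $X$ be the set of points $x_n$ with $u_{n+1}$ special, and $Y$ the set of those with $u_{n+1}$ ordinary.
By~\eqref{eq:rule}, $X=g(Y)$ and $Y=g(X)\cup Z$.
Here $Z$ comes from the occurrences of $1$ in the words $\sigma^N(a)$
other than the one following $pt$ in $\sigma^N(1)$.
So $\overline Z$ is the union of the subsubtiles of level $N$ and label $1$ other than $g(Q)$, which is $E$.
It follows that $\overline X=g(E)\cup g^2(\overline X)$,
and iterating this identity gives $\overline X=H$.

We now read the subtiles from~\eqref{eq:rule}, as in Lemma~\ref{lemm:sub}.
By Lemma~\ref{lemm:spiral}, $D_k$ is the union without overlap of the two discs
\[
H_k=H-\delta(t_{k+1}\cdots t_L),\qquad H_k'=g(H)-\delta(t_{k+1}\cdots t_L).
\]
Each position in the words $\sigma^N(a)$ outside the chosen factor $w$ contributes its whole subsubtile,
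with the same label.
The $(k+1)$-th letter of the chosen factor survives only in the images of special letters.
It contributes $\alpha^N\overline X+\delta(pt_1\cdots t_k)=H_k'$ in place of $D_k$.
Finally, $\T_\theta(4)=\alpha^N\overline Y+\delta(p)=H_0$.
Hence no two subtiles overlap, and we have the unions without overlap
\[
R(2)=\T_\theta(2)\cup\bigcup_{k<L,\ t_{k+1}=2}H_k,
\qquad
R=\T_\theta\cup H_1\cup\cdots\cup H_L .
\]
By Lemma~\ref{lemm:place}, the discs $H_k\subset D_k$ are pairwise disjoint and lie in $\Int R$,
and those in the first union lie in $\Int R(2)$.
Lemma~\ref{lemm:holes} gives $\pi_1(\T_\theta(2))\cong F_{|t|_2}$ and $\pi_1(\T_\theta)\cong F_{|t|}$.
The two choices in Lemma~\ref{lemm:place}(1) give the two statements.
\end{proof}

\section{Conclusion}

For a contraction in a high power of $\sigma$, the numbers of holes can be read from the contracted prefix $w$:
the fractal has $|w|-1$ holes, and its subtile $i\in\{1,2,3\}$ has $|w|_i$ holes.
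Both of our constructions use a fourth letter.
They do not address the question, raised in~\cite{JLL14},
of whether three letters can give a nontrivial countable fundamental group.

\begin{thebibliography}{JLL14}
\small

\bibitem[AI01]{AI01}
P.~Arnoux and S.~Ito,
\emph{Pisot substitutions and Rauzy fractals},
Bull. Belg. Math. Soc. Simon Stevin \textbf{8} (2001), 181--207.

\bibitem[AS98]{AS98}
S.~Akiyama and T.~Sadahiro,
\emph{A self-similar tiling generated by the minimal Pisot number},
Acta Math. Inform. Univ. Ostraviensis \textbf{6} (1998), 9--26.

\bibitem[Dur98]{Dur98}
F.~Durand,
\emph{A characterization of substitutive sequences using return words},
Discrete Math. \textbf{179} (1998), 89--101.

\bibitem[JLL14]{JLL14}
T.~Jolivet, B.~Loridant and J.~Luo,
\emph{Rauzy fractals with countable fundamental group},
J. Fractal Geom. \textbf{1} (2014), 427--447.
Definitions and numbering are quoted from arXiv:1312.7829.

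\bibitem[Lor16]{Lor16}
B.~Loridant,
\emph{Topological properties of a class of cubic Rauzy fractals},
Osaka J. Math. \textbf{53} (2016), 161--219; arXiv:1411.7544.

\bibitem[Mes00]{Mes00}
A.~Messaoudi,
\emph{Fronti\`ere du fractal de Rauzy et syst\`eme de num\'eration complexe},
Acta Arith. \textbf{95} (2000), 195--224.

\bibitem[Rau82]{Rau82}
G.~Rauzy,
\emph{Nombres alg\'ebriques et substitutions},
Bull. Soc. Math. France \textbf{110} (1982), 147--178.

\bibitem[ST09]{ST09}
A.~Siegel and J.~M.~Thuswaldner,
\emph{Topological properties of Rauzy fractals},
M\'em. Soc. Math. Fr. (N.S.) \textbf{118} (2009).

\bibitem[Tho92]{Tho92}
C.~Thomassen,
\emph{The Jordan--Sch\"onflies theorem and the classification of surfaces},
Amer. Math. Monthly \textbf{99} (1992), 116--130.

\end{thebibliography}

\end{document}
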